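# A short proof of stabilization for the hyperbolic Stokes system under the geometric control condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaves-Silva and Sun proved that the damped hyperbolic Stokes system decays exponentially under the geometric control condition. Their proof rests on Sun's propagation theorem for Stokes quasimodes. We give a short proof that assumes no propagation theorem, for either the Stokes system or the scalar wave equation. The main observation is that the rescaled pressures of a quasimode are relatively compact in $L^2$, so they disappear from commutator identities with differential operators. The superposition principle for the continuity equation then produces the rays. No assumption on the order of contact with the boundary is needed.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with smooth boundary and outward normal $\nu$. Put
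$$V=\{u\in H_0^1(\Omega)^d:\operatorname{div}u=0\},\qquad H=\{u\in L^2(\Omega)^d:\operatorname{div}u=0,\ u\cdot\nu|_{\partial\Omega}=0\}.$$
For $a\in C(\overline\Omega)$ with $a\ge0$, consider
$$\partial_t^2u-\Delta u+\nabla p+a\,\partial_tu=0,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0, \tag{1}$$
with initial data $(u,\partial_tu)|_{t=0}\in V\times H$. The energy is $\mathcal E(t)=\frac12\int_\Omega(|\partial_tu|^2+|\nabla u|^2)\,dx$.

### 1.1. Rays

Fix a real $y\in C^\infty(\mathbb R^d)$, with gradient $N=\nabla y$, such that
$$y>0,\ |N|<1\ \text{ in }\Omega,\qquad y=0,\ N=-\nu\ \text{ on }\partial\Omega.$$
For example, extend $\vartheta(\operatorname{dist}(x,\partial\Omega))$ smoothly from $\overline\Omega$. Here $\vartheta$ is smooth, $\vartheta(0)=0$, $\vartheta'(0)=1$, $0\le\vartheta'<1$ on $(0,\infty)$, and $\vartheta$ is constant outside a small neighbourhood of $0$.

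Let $K=\overline\Omega\times\mathbb S^{d-1}$, with points $(x,\xi)$, and let $X=\xi\cdot\nabla_x$. Define
$$\eta=Xy=N\cdot\xi,\qquad \kappa=X\eta=\nabla^2y(\xi,\xi),\qquad \zeta=\xi-\eta N,\qquad J(x,\xi)=(x,\zeta).$$
The boundary of $K$ splits into the hyperbolic points, the diffractive points, and the remaining glancing points:
$$\mathcal H=\{y=0,\ \eta\ne0\},\qquad \mathcal G_d=\{y=\eta=0,\ \kappa>0\},\qquad \mathcal G_g=\{y=\eta=0,\ \kappa\le0\}.$$
The map $J|_K$ identifies each point of $\mathcal H$ with its mirror image. It makes no other identifications, because $\mathrm{Id}-N\otimes N$ is invertible in $\Omega$.

A **ray** is a map $\gamma=(x,\xi)$ from an open interval to $K$ such that, at each time $t$:

1. If $x(t)\in\Omega$ or $\gamma(t)\in\mathcal G_d$, then $\dot\gamma(t)$ exists and equals $(\xi,0)$.
2. If $\gamma(t)\in\mathcal G_g$, then $\dot\gamma(t)$ exists and equals $(\xi,-\kappa N)$.
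3. If $\gamma(t)\in\mathcal H$, then $x(s)\in\Omega$ for $s\ne t$ near $t$, and $\gamma(t\pm0)=(x,\zeta\pm|\eta|N)$.

The right-hand sides are evaluated at $\gamma(t)$.

These are the unit-speed generalized bicharacteristics of Melrose and Sjöstrand [Hö, §24.3], written in Euclidean coordinates. Indeed, for the symbol $p_0=\frac12(|\xi|^2-1)$ we have $X=H_{p_0}$, and the field in condition 2 is the gliding field $H_{p_0}+(H_{p_0}^2y/H_y^2p_0)H_y$.

The **geometric control condition** is the following.

> **(GCC)** There is $T>0$ such that every ray defined on a neighbourhood of $[0,T]$ satisfies $a(x(t))>0$ for some $t\in[0,T]$.

If $\partial\Omega$ has no contact of infinite order, a ray is determined by any one of its points [Hö, Corollary 24.3.10]. In that case (GCC) is the hypothesis of [CS].

### 1.2. Results

**Theorem 1.** *Under (GCC) there are $C_0,\alpha>0$ such that every solution of (1) with data in $V\times H$ satisfies*
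$$\mathcal E(t)\le C_0e^{-\alpha t}\mathcal E(0)\qquad(t\ge0).$$

We work with complex-valued functions. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\partial$ for those of $L^2(\partial\Omega)$. Inner products are linear in the first variable.

Let $\Pi$ be the orthogonal projection onto $H$, and let $A=-\Pi\Delta$ be the Stokes operator, with domain $V\cap H^2(\Omega)^d$. A **quasimode** is a sequence $u=u_h\in D(A)$, indexed by a sequence $h\to0^+$, such that
$$\|u\|\to1,\qquad \|(h^2A-1)u\|=o(h).$$

Let $\underline u$ be the extension of $u$ by zero, and put $D=-i\nabla$. As for any bounded sequence in $L^2(\mathbb R^d)$, there are a subsequence and a nonnegative Radon measure $\mu$ such that
$$(c(x,hD)\underline u,\underline u)_{L^2(\mathbb R^d)}\to\int c\,d\mu\qquad\text{for all scalar }c\in C_c^\infty(\mathbb R^{2d}). \tag{2}$$
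This is [Z, Theorem 5.2], summed over the components of $u$. We always pass to such a subsequence.

**Theorem 2.** *The measure $\mu$ of a quasimode is a probability measure on $K$, and $(cu,u)\to\int c(x)\,d\mu$ for all $c\in C(\overline\Omega)$. On every bounded open interval $I$ there is a random ray $\gamma$ such that $\gamma(t)$ has law $\mu$ for every $t\in I$.*

In particular, if there is no contact of infinite order, then $\mu$ is invariant under the generalized flow.

### 1.3. Previous work and what is new

For the scalar wave equation, stabilization under geometric control is due to Rauch and Taylor [RT] and, with a boundary, to Bardos, Lebeau and Rauch [BLR]. For the hyperbolic Stokes system, Chaves-Silva [C] treated control from a neighbourhood of the boundary.

Chaves-Silva and Sun [CS] proved Theorem 1 for smooth domains with no contact of infinite order. To my knowledge, theirs is the only previous proof. Its main input is Sun's theorem [S] that the support of the semiclassical measure of a quasimode is invariant. The proof in [S] constructs a parametrix for the pressure and treats the elliptic, hyperbolic and glancing regions separately. Near glancing it combines the arguments of Ivrii and Melrose–Sjöstrand with a further microlocalization and an induction.

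The present proof replaces that analysis by two short arguments.

* **The pressure is compact** (Lemma 3). As a result, one Green identity for differential operators gives the same transport relations as for the Dirichlet Laplacian.
* **The transport relations produce rays** (Section 5). This needs only the superposition principle and one-variable calculus.

There are no parametrices, boundary charts or boundary pseudodifferential operators. The conclusions are also somewhat stronger. Theorem 1 allows contact of infinite order, and Theorem 2 describes the scalar measure itself rather than only its support.

Several ingredients are borrowed, and are reproved here in the form needed.

* The commutator approach to measures at a boundary, and the use of a sign to exclude mass at diffractive points, come from Gérard–Leichtnam [GL], Burq–Gérard [BG] and Burq–Lebeau [BL]. Similar differential multipliers appear in [HT].
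* The Rellich bound on the normal derivative is in [CS, S].
* Identity (10) is a weak form of the known Neumann problem for the Stokes pressure; compare [LLP].

For scalar waves, Burq, Dehman and Le Rousseau [BDL] prove propagation of the support of the measure without uniqueness of rays. Lagrangian representations with specular reflection appear in kinetic theory [F].

### 1.4. Standard tools

Besides (2), we use $H^2$ regularity for the Neumann Laplacian, analyticity of solutions of elliptic equations with constant coefficients, and the following general facts.

**(A) The Stokes operator** [BF, Chapter IV]. We have $H^\perp=\nabla H^1(\Omega)$. The operator $A$ is positive and self-adjoint, with compact inverse. Moreover $D(A^{1/2})=V$, $\|A^{1/2}w\|=\|\nabla w\|$, and $\|w\|_{H^{2k}}\le C_k\|A^kw\|$ on $D(A^k)$.

**(B) Trace and interpolation inequalities.**
$$\|w\|_\partial^2\le C\|w\|\,\|w\|_{H^1},\qquad \|w\|_{H^k}^2\le C_k\|w\|\,\|w\|_{H^{2k}}.$$

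**(C) The superposition principle** [AGS, Theorem 8.2.1]. Let $W$ be a bounded Borel vector field on $\mathbb R^n$. Let $\lambda$ be a Borel probability measure with $\operatorname{div}(W\lambda)=0$ in distributions. On any compact interval there is a random Lipschitz curve $z$ such that, almost surely, $\dot z=W(z)$ almost everywhere, and such that $z(t)$ has law $\lambda$ for every $t$.

**(D) The Gearhart–Prüss–Huang theorem** [P, Hu]. A contraction semigroup on a Hilbert space decays exponentially in norm if the resolvent of its generator exists and is uniformly bounded on $i\mathbb R$.

## 2. A commutator identity

Sections 2–5 prove Theorem 2. Fix a quasimode $u$ and put $f=(h^2A-1)u$.

Replacing $u$ by $\mathbf 1_{[0,2]}(h^2A)u$ changes $u$ by at most $\|f\|$ in $L^2$, and does not increase $\|f\|$. We make this replacement, which does not affect $\mu$ or the limits in Theorem 2.

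Call a sequence $w=w_h$ of smooth functions on $\overline\Omega$ **regular** if $\|(hD)^\alpha w\|=O(1)$ for every multi-index $\alpha$. By (B), a regular sequence satisfies
$$\|w\|_\partial=O(h^{-1/2}),\qquad\text{and}\qquad \|w\|\to0\ \Longrightarrow\ \|(hD)^\alpha w\|\to0\ \text{ for all }\alpha. \tag{3}$$

By (A) and (B), both $u$ and $f$ are regular. With $P=-h^2\Delta-1$, there is a smooth $q$ such that
$$Pu+h\nabla q=f,\qquad \int_\Omega q=0.$$
The equation shows that $h\nabla q$ is regular too.

Put $\partial_N=N\cdot\nabla$ and $g=h\partial_Nu|_{\partial\Omega}$. Since $u$ vanishes on the boundary, $N\cdot g=h\operatorname{div}u=0$ there. Green's formula reads
$$(Pw,u)=(w,Pu)-h\langle w,g\rangle\qquad(w\in H^2(\Omega)^d). \tag{4}$$

**Operators.** In Sections 2–4, an *operator* is a finite sum
$$M=\sum_{k\ge0,\ \alpha} h^kc_{k\alpha}(x)(hD)^\alpha$$
with scalar coefficients in $C^\infty(\overline\Omega)$, acting componentwise. Its *symbol* is $m=\sum_\alpha c_{0\alpha}\xi^\alpha$. Leibniz's rule gives the following properties.

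* The symbol of a product is the product of the symbols.
* Two operators with the same symbol differ by $h$ times an operator.
* $[\partial_j,M]$ is an operator.
* $\frac{i}{2h}[P,M]$ is an operator with symbol $Xm$.

Pairing $(h^2A-1)u=f$ with each eigenfunction of $A$ shows that $u\rightharpoonup0$. Hence, for every operator $M$,
$$Mu\rightharpoonup0\quad\text{in }L^2(\Omega). \tag{5}$$
Indeed, $Mu$ is bounded, and for a test function $\varphi$ we have $(Mu,\varphi)=(u,M^*\varphi)$, where $M^*\varphi$ converges in $L^2$.

**Multipliers.** Let $Z=hD-N(N\cdot hD)$, whose symbol is $\zeta$. Each component $Z_j$ is $-ih$ times a real vector field tangent to $\partial\Omega$. Call an operator *tangential* if it belongs to the algebra generated by $h$, $C^\infty(\overline\Omega)$ and the $Z_j$. For tangential $B$, the trace of $Bw$ depends only on the trace of $w$. In particular, $Bu=0$ on $\partial\Omega$.

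Integration by parts, either in $\Omega$ or on $\partial\Omega$, turns $Z_j$ into $Z_j$ plus $h$ times a smooth function, with no boundary term. So for each real polynomial $b$ in $(x,\zeta)$ there are tangential operators $B$ and $B'$, both with symbol $b$, such that
$$(Bw,w')=(w,Bw'),\qquad \langle B'w,w'\rangle=\langle w,Bw'\rangle \tag{6}$$
for all smooth $w,w'$. To obtain $B$, symmetrize any tangential operator with symbol $b$.

We also use the formally self-adjoint operator
$$E=-ih\left(\partial_N+\tfrac12\operatorname{div}N\right).$$
Its symbol is $\eta$, and $Eu=-ig$ on $\partial\Omega$.

Let $M=B$ or $M=BEB$. Since $Bu$ vanishes on the boundary, $(MPu,u)=(Pu,Mu)$. Combining this with (4) for $w=Mu$ gives
$$([P,M]u,u)=-2i\operatorname{Im}(Pu,Mu)-h\langle Mu,g\rangle.$$
Since $\|f\|=o(h)$, we obtain the basic identity
$$\Big(\frac{i}{2h}[P,M]u,u\Big)=-\operatorname{Im}(\nabla q,Mu)-\frac i2\langle Mu,g\rangle+o(1). \tag{7}$$

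Because $\operatorname{div}u=0$, the pressure term can be written as
$$(\nabla q,Mu)=-\sum_j\big(q,[\partial_j,M]u_j\big)-\langle q,N\cdot Mu\rangle, \tag{8}$$
where the $u_j$ are the components of $u$.

## 3. The pressure is compact

The equation directly gives only $\|q\|=O(h^{-1})$. The next lemma gains a full power of $h$, together with compactness.

**Lemma 3.** *The sequence $q$ is relatively compact in $L^2(\Omega)$. Moreover,*
$$\|g\|_\partial=O(1),\qquad \|h\nabla q\|\to0,\qquad \|q\|_\partial=o(h^{-1/2}). \tag{9}$$

*Proof.* Consider the field
$$v=\partial_Nu-(u\cdot\nabla)N+(\operatorname{div}N)u.$$
Direct differentiation gives $\operatorname{div}v=\operatorname{div}(N\operatorname{div}u)=0$. On the boundary, $N\cdot v=h^{-1}N\cdot g=0$. Thus $v\in H$, and $(\nabla q,v)=0$.

Since $\|Eu+ihv\|=O(h)$ and $\|\nabla q\|=O(h^{-1})$, it follows that $(\nabla q,Eu)=O(1)$. Now take $M=E$ in (7). The left side is bounded, and the boundary term is $-\frac12\|g\|_\partial^2$. Hence $\|g\|_\partial=O(1)$.

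Next take $w=\nabla\varphi$ in (4), with $\varphi$ smooth. Both $u$ and $f$ are orthogonal to gradients, and $P\nabla\varphi$ is a gradient. Therefore
$$(\nabla q,\nabla\varphi)=-\langle g,\nabla\varphi\rangle. \tag{10}$$
By density, this holds for all $\varphi\in H^2(\Omega)$.

For $\psi\in L^2(\Omega)$ of mean zero, solve $-\Delta\varphi=\psi$ with $\partial_\nu\varphi=0$, and put $S\psi=\nabla\varphi|_{\partial\Omega}$. The linear map $S$ does not depend on $h$. It is bounded into $H^{1/2}(\partial\Omega)^d$, and hence compact into $L^2(\partial\Omega)^d$. Identity (10) says that $(q,\psi)=-\langle g,S\psi\rangle$, that is,
$$q=-S^*g.$$
As $g$ is bounded and $S^*$ is compact, $q$ is relatively compact.

Finally, take $\varphi=h^2q$ in (10) and use (3):
$$\|h\nabla q\|^2\le h\,\|g\|_\partial\,\|h\nabla q\|_\partial=O(h^{1/2}).$$
Then (B) gives $\|q\|_\partial^2\le C\|q\|\,\|q\|_{H^1}=o(h^{-1})$. ∎

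## 4. The transport relations

We first identify the limit of the left side of (7).

**Lemma 4.** *The measure $\mu$ is supported in $K$. For every operator $M$ with symbol $m$, we have $(Mu,u)\to\int m\,d\mu$.*

*Proof.* Let $\chi\in C_c^\infty(\mathbb R^d)$ be real and equal to $1$ near $\mathbb S^{d-1}$. Put
$$w=\psi(hD)\underline u,\qquad \psi(\xi)=\frac{(1-\chi(\xi))^2}{|\xi|^2-1}.$$
Then $w\in H^2(\mathbb R^d)^d$ and $\|w\|+\|h\nabla w\|=O(1)$, so $\|w\|_\partial=O(h^{-1/2})$ by (B). By Lemma 3, $\|Pu\|\to0$ and $\|g\|_\partial=O(1)$. Hence (4) gives
$$\|(1-\chi(hD))\underline u\|_{L^2(\mathbb R^d)}^2=(Pw,u)=(w,Pu)-h\langle w,g\rangle\to0.$$
The support of $\chi$ can be taken arbitrarily close to the sphere, and $\underline u$ is supported in $\overline\Omega$. So (2) shows that $\operatorname{supp}\mu\subset K$.

On $\Omega$, the sequence $u-\chi(hD)\underline u$ is regular and tends to $0$ in $L^2$. By (3), its image under $M$ also tends to $0$. Extend the coefficients of $M$ to functions in $C_c^\infty(\mathbb R^d)$. Then (2) gives
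$$(Mu,u)=(M\chi(hD)\underline u,\underline u)_{L^2(\mathbb R^d)}+o(1)\to\int m\chi\,d\mu=\int m\,d\mu.\qquad∎$$

Taking $M=1$ shows that $\mu(K)=1$. Taking $M=c(x)$ and approximating uniformly gives $(cu,u)\to\int c\,d\mu$ for all $c\in C(\overline\Omega)$. This proves the first sentence of Theorem 2.

Call a function on $K$ **admissible** if it equals $\beta\circ J$, where $\beta$ is real and $C^1$ near $J(K)$. The function $y$ and the components of $x$ and $\zeta$ are admissible. So is
$$\eta^2=\frac{1-|\zeta|^2}{2-|N|^2}.$$

**Proposition 5.** *For every admissible $b$,*
$$\int Xb\,d\mu=0. \tag{11}$$
*If moreover $b\ge0$ on $K$, then*
$$\int X(\eta b)\,d\mu\le0. \tag{12}$$

*Proof.* First let $b$ be a real polynomial in $(x,\zeta)$, and take $B,B'$ as in (6). For either choice of $M$, the sum over $j$ in (8) tends to $0$. Indeed, it pairs a relatively compact sequence (Lemma 3) with weakly null sequences (5).

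For $M=B$, the boundary terms in (7) and (8) vanish. Lemma 4 then gives (11).

Now let $M=BEB$. It has the same symbol as $B'BE$, and $N_jM$ has the same symbol as $B'BN_jE$. By (3), the following therefore hold in $L^2(\partial\Omega)$:
$$Mu=-iB'Bg+O(h^{1/2}),$$
$$N\cdot Mu=-iB'B(N\cdot g)+O(h^{1/2})=O(h^{1/2}).$$
By (9), the boundary term in (8) tends to $0$. By (9) and (6), the boundary term in (7) is $-\frac12\|Bg\|_\partial^2+o(1)$. Thus
$$\int X(\eta b^2)\,d\mu=-\frac12\lim\|Bg\|_\partial^2\le0.$$

Polynomials are dense in $C^1$ on compact sets. So (11) and the inequality $\int X(\eta b^2)\,d\mu\le0$ extend to all admissible $b$. If $b\ge0$, apply this inequality to $\sqrt{b+\delta}$ and let $\delta\downarrow0$ to obtain (12). ∎

## 5. From the transport relations to rays

This section uses only (11) and (12). Put
$$K_0=K\setminus(\mathcal H\cup\mathcal G_d)=\{y>0\}\cup\mathcal G_g.$$

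**Lemma 6.** *We have $\mu(K_0)=1$.*

*Proof.* Let $\theta(s)=s/(1+s^2)$. The function $\theta$ is bounded, and $\theta'(s/\varepsilon)\to\mathbf 1_{\{s=0\}}$ pointwise and boundedly as $\varepsilon\downarrow0$.

First take $b=\varepsilon\theta(y/\varepsilon)$ in (12). Then
$$X(\eta b)=\eta^2\theta'(y/\varepsilon)+O(\varepsilon).$$
Dominated convergence gives $\int_{\{y=0\}}\eta^2\,d\mu\le0$, so $\mu(\mathcal H)=0$.

Next let $k=\max\{\nabla^2y(\zeta,\zeta),0\}^2$, which is admissible, and take $b=k\,\varepsilon^2/(\varepsilon^2+\eta^2)$. Then $\eta b=k\,\varepsilon\theta(\eta/\varepsilon)$, so
$$X(\eta b)=k\kappa\,\theta'(\eta/\varepsilon)+O(\varepsilon).$$
Since $\zeta=\xi$ where $\eta=0$, we get $\int_{\{\eta=0\}}\max\{\kappa,0\}^3\,d\mu\le0$. Hence $\mu(\mathcal G_d)=0$. ∎

The set $K_0$ is a countable union of compact sets, and $J$ is continuous and injective on it. So $J(K_0)$ is Borel and $J|_{K_0}$ has a Borel inverse. Define a bounded Borel vector field on $\mathbb R^{2d}$ by
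$$W(J\rho)=(XJ)(\rho)\quad(\rho\in K_0),\qquad W=0\ \text{ outside }J(K_0).$$

**Lemma 7.** *Let $z$ be a Lipschitz curve on an open interval. Suppose that $z(t)\in J(K_0)$ and $\dot z(t)=W(z(t))$ for almost every $t$. Then $z=J\gamma$ for a ray $\gamma$.*

*Proof.* Since $J(K)$ is closed, $z(t)\in J(K)$ for every $t$. Choose $\gamma(t)=(x(t),\xi(t))\in K$ with $J\gamma(t)=z(t)$. The choice is unique unless $\gamma(t)\in\mathcal H$. By compactness of $K$, the map $\gamma$ is continuous at every time at which the choice is unique.

For admissible $b$, the function $b\circ\gamma$ is locally Lipschitz. By the chain rule, its derivative is $(Xb)\circ\gamma$ almost everywhere. In particular, almost everywhere along $\gamma$,
$$\dot x=\xi,\qquad \dot\zeta=-\kappa N-\eta\,(\xi\cdot\nabla)N,\qquad \dot y=\eta,\qquad \frac{d}{dt}\eta^2=2\kappa\eta. \tag{13}$$
We check the definition of a ray at an arbitrary time, which we take to be $0$.

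*Case 1: $x(0)\in\Omega$.* Over $\Omega$, $\xi=(\mathrm{Id}-N\otimes N)^{-1}\zeta$ is a smooth function of $(x,\zeta)$. The chain rule gives $\dot\xi=X\xi=0$ near $0$, so the motion is along a straight line. In particular, $\dot y=\eta$ and $\ddot y=\kappa$ hold classically wherever $y>0$.

*Case 2: $\gamma(0)\in\mathcal H\cup\mathcal G_d$.* In the hyperbolic case, $\eta\ne0$ on an interval around $0$, by continuity of $\eta^2$. In the diffractive case, $\kappa>0$ on an interval around $0$, by continuity of $\gamma$ at $0$.

In both cases $\gamma$ avoids $\mathcal G_g$ on this interval. As $\gamma\in K_0$ almost everywhere, $y>0$ almost everywhere on it. If $y$ had two zeros in the interval, it would have a positive maximum between them. At that maximum, Case 1 would give $\eta=0$ and $\kappa\le0$, which is impossible. So $0$ is the only zero.

Near $0$ the motion therefore consists of two straight segments. Their directions $\xi_\pm=\xi(0\pm)$ satisfy $J(x(0),\xi_\pm)=z(0)$. They also satisfy $\pm N\cdot\xi_\pm\ge0$, because $y\ge0$. Thus $\xi_\pm=\zeta\pm|\eta|N$. This is condition 3 at a hyperbolic point. At a diffractive point it gives $\xi_+=\xi_-=\xi(0)$, and hence condition 1.

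*Case 3: $\gamma(0)\in\mathcal G_g$.* Here $y(0)=\eta(0)=0$ and $\kappa_0:=\kappa(0)\le0$. Integrating (13) gives
$$\eta(t)^2=2\kappa_0\,y(t)+2\int_0^t(\kappa(s)-\kappa_0)\,\eta(s)\,ds.$$
The first term on the right is nonpositive. With $e(r)=\sup_{|t|\le r}|\eta(t)|$, we obtain
$$e(r)^2\le2r\,e(r)\sup_{|s|\le r}|\kappa(s)-\kappa_0|.$$
Since $\gamma$ is continuous at $0$, this shows that $\eta(t)=o(|t|)$.

The right-hand sides in (13) are continuous at $0$. So $x$ and $\zeta$ are differentiable at $0$, with derivatives $\xi$ and $-\kappa_0N$. Finally, $\xi=\zeta+\eta N$ gives $\dot\xi(0)=-\kappa_0N$. This is condition 2. ∎

**End of the proof of Theorem 2.** Let $\lambda=J_*\mu$. By Lemma 6 and (11), for every real $\beta\in C_c^\infty(\mathbb R^{2d})$,
$$\int W\cdot\nabla\beta\,d\lambda=\int X(\beta\circ J)\,d\mu=0.$$
By (C), there is a random integral curve $z$ of $W$ on $\overline I$ such that each $z(t)$ has law $\lambda$.

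Since $\lambda(J(K_0))=1$, Fubini's theorem shows that, almost surely, $z(t)\in J(K_0)$ for almost every $t$. By Lemma 7, almost surely $z=J\gamma$ on $I$ for a ray $\gamma$. For each fixed $t$ we have $\gamma(t)=(J|_{K_0})^{-1}z(t)$ almost surely, so $\gamma(t)$ has law $\mu$. ∎

## 6. Proof of Theorem 1

Equip $V\times H$ with the norm $(\|\nabla u\|^2+\|v\|^2)^{1/2}$. System (1) has generator
$$\mathcal A(u,v)=(v,\,-Au-\Pi(av)),\qquad D(\mathcal A)=D(A)\times V.$$
This is a bounded dissipative perturbation of a skew-adjoint operator, so it generates a contraction semigroup. Its domain embeds compactly in $V\times H$, so its spectrum consists of eigenvalues.

Suppose that exponential decay fails. By (D), there are real numbers $\sigma_n$ and unit vectors $(u_n,v_n)\in D(\mathcal A)$ such that
$$(\mathcal A-i\sigma_n)(u_n,v_n)\to0.$$
After complex conjugation we may assume $\sigma_n\ge0$. We drop the index $n$.

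**Reduction to one equation.** Pairing with $(u,v)$ and taking real parts gives $(av,v)\to0$, and hence $\|av\|\to0$. With $\Lambda=A^{1/2}$, it follows that
$$\Lambda v-i\sigma\Lambda u\to0,\qquad \Lambda^2u+i\sigma v\to0\qquad\text{in }H.$$
So $w_\pm=v\pm i\Lambda u$ satisfy $(\Lambda\mp\sigma)w_\pm\to0$. Since $\Lambda+\sigma$ is bounded below by a fixed positive constant, $w_-\to0$. Consequently $\|v\|^2\to\frac12$ and $w_+=2v+o(1)$.

Applying $\mathbf 1_{[0,\sigma+1]}(\Lambda)$ changes $w_+$ by at most $\|(\Lambda-\sigma)w_+\|=o(1)$. Normalizing the result, we obtain a sequence $w$ with
$$\|w\|=1,\qquad w=\mathbf 1_{[0,\sigma+1]}(\Lambda)w,\qquad (\Lambda-\sigma)w\to0,\qquad (aw,w)\to0.$$
After passing to a subsequence, $\sigma$ either converges or tends to infinity.

**Bounded frequencies.** Suppose that $\sigma\to\sigma_*<\infty$. Then $w$ stays in a fixed finite-dimensional space. A subsequence converges to some $w_*\ne0$ with $Aw_*=\sigma_*^2w_*$ and $aw_*=0$.

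The field $(\Delta+\sigma_*^2)w_*$ is a divergence-free gradient, so $\Delta(\Delta+\sigma_*^2)w_*=0$. Hence $w_*$ is real analytic in the connected set $\Omega$. It vanishes on the open set $\Omega\cap\{a>0\}$, which is nonempty by (GCC). So $w_*=0$, a contradiction.

**High frequencies.** Suppose that $\sigma\to\infty$, and put $h=1/\sigma$. Then
$$\|(h^2A-1)w\|\le h^2(2\sigma+1)\,\|(\Lambda-\sigma)w\|=o(h),$$
so $w$ is a quasimode. By Theorem 2, its measure satisfies $\int a\,d\mu=\lim(aw,w)=0$.

Let $\gamma=(x,\xi)$ be the random ray given by Theorem 2 on $(-1,T+1)$. Then
$$\mathbb E\int_0^Ta(x(t))\,dt=T\int a\,d\mu=0.$$
The function $a(x(t))$ is continuous and nonnegative, so almost surely it vanishes on all of $[0,T]$. This contradicts (GCC). ∎
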